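# The Exact Complexity of Inclusion for Nominal Tree Automata with Name Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular nominal tree automata (RNTAs) specify languages of data trees using nondeterminism and any number of registers. Prucker and Schröder have shown that their inclusion problem is decidable in doubly exponential time. We prove that the problem is 2-ExpTime-complete, and we determine its dependence on the numbers $d,e$ of registers of the two automata. On inputs of size $n$, inclusion takes time $2^{K(d,e)\cdot n^{\Theta(1)}}$. Here $K(d,e)$ is $e!/(e-\min(d,e))!$ under global freshness, and the number of partial injections between a $d$-element and an $e$-element set under local freshness. The lower bound is unconditional and covers all ratios of $d$ to $e$. The upper bound holds also on infinite trees with parity acceptance and, under local freshness, with an arbitrary register tree automaton on the left. We also show that the word case is ExpSpace-complete. In contrast to the word case, adding a state that accepts everything makes inclusion under global freshness undecidable.

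**Keywords:** Data languages, tree automata, nominal automata, inclusion checking, lower bounds

## 1 Introduction

Documents, execution traces and process expressions carry values from infinite domains, and are commonly modelled as words or trees over an infinite alphabet. Register automata [11, 12] and the equivalent orbit-finite automata [1] process such structures by storing some values for later equality tests. Their use in verification is limited by the fact that inclusion of nondeterministic register automata is undecidable, even on words [15].

*Name allocation* [20] restores decidability without bounding the number of registers. An automaton with name allocation reads terms with binders. These represent data words or trees under a *global* or a *local* notion of freshness, and on trees also under a *branchwise* one. Prucker and Schröder [19] introduced the tree model in this family, the *regular nominal tree automaton (RNTA)*. Their main result decides inclusion of RNTAs on finite trees in time exponential in a quantity that is polynomial in the size of the automata and exponential in their *degrees*, that is, their numbers of registers. To our knowledge, the only lower bound available so far is ExpTime-hardness, which is inherited from finite alphabets [21]. Infinite trees are left to future work in [19].

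We close this gap for all degrees. Let the left automaton have degree $d$ and the right one degree $e$, and put

$$K_{\mathrm{glob}}(d,e)=\frac{e!}{(e-\min(d,e))!},\qquad K_{\mathrm{loc}}(d,e)=\sum_{k=0}^{\min(d,e)}\binom dk\binom ek\,k!\,.$$

Let $K$ be the first function under global or branchwise freshness, and the second under local freshness. We decide inclusion in time $2^{K(d,e)\cdot n^{O(1)}}$, where $n$ is the input size (Theorem 6.1). The algorithm admits infinite trees with parity acceptance, and signatures that are part of the input. Under local freshness, the left automaton may be any nondeterministic register tree automaton, including one that guesses values.

Conversely, there is $\varepsilon>0$ such that time $O(2^{K(d,e)\cdot n^{\varepsilon}})$ does not suffice, already for finite binary trees and along any easily computable sequence of degrees (Theorem 7.2). In particular, inclusion is 2-ExpTime-complete under each of the three semantics. Finally, we show that adding an all-accepting state on both sides makes inclusion under global freshness undecidable (Theorem 8.1). So the decidability results for alternating word automata with name allocation [7] do not carry over to trees.

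**Related Work.** The algorithm of [19] restricts both automata to $rd+1$ names, where $r$ is the maximal arity, after closing the right one under $\alpha$-equivalence by *name dropping*. A close count of its states gives the factor $K_{\mathrm{loc}}(rd+1,e)$ in place of our $K(d,e)$. For $r=2$ and $d=e$, this factor is at least $d!\cdot4^d/(d+1)$. In comparison, $K_{\mathrm{glob}}(d,d)=d!$ and $K_{\mathrm{loc}}(d,d)\le d!\cdot2^{O(\sqrt d)}$.

On words, elementary upper bounds are known for regular nondeterministic nominal automata (RNNAs) [20], for their Büchi [22] and alternating [7] versions, and for a related fixpoint logic [9]. Recent work treats name deallocation [18] and learning [8]. The latter observes that closing an automaton under $\alpha$-equivalence can require exponentially many states. That is a bound on one construction, and not on the inclusion problem.

We borrow several ideas. Partial injections between registers appear in work on session automata [2] and fresh-register automata [14], and the normal form in [2] takes into account which values will be used again. Our treatment of local freshness generalizes the reduction to clean terms in [19, 20]. The lower bounds follow the classical method of accepting all faulty computations [13, 21], and tagging cells with names is familiar from undecidability proofs for register automata [15]. Our contribution to this method is to use matchings between the registers of the two automata as cell addresses, which makes the lower bound meet the upper one.

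## 2 Preliminaries

**Trees and names.** We write $[m]=\{1,\dots,m\}$. A *signature* $\Sigma$ is a finite set of symbols $f/m$ with arities $m$. A *$\Sigma$-tree* is a finite or infinite ordered tree labelled in $\Sigma$ in accordance with the arities. The $i$-th child of a node $u$ is $ui$, and $u<v$ means that $u$ is a proper ancestor of $v$. We fix a countably infinite set $\mathbb A$ of *names*, and write $\mathbb A^{\#m}$ for the set of repetition-free $m$-tuples of names. Nominal sets [17] are needed only to connect our definitions with those of [19].

**Parity tree automata.** A *parity tree automaton* is a finite nondeterministic top-down tree automaton whose states have *priorities* in $\mathbb N$. A run is *accepting* if on every infinite branch, the largest priority seen infinitely often is even. If all priorities are $1$, then only finite trees are accepted, by König's lemma. We need the following quantitative form of the standard inclusion test, which is derived in the appendix.

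**Lemma 2.1.** *Let $\mathcal C,\mathcal E$ be parity tree automata with arities at most $r$, priorities at most $k$, and total size $z$, including the alphabet. Suppose that $\mathcal E$ has $N$ states, and that for each letter, at most $R$ distinct tuples of successor states occur in its transitions. Put $N'=(N+1)(k+2)$. Then $L(\mathcal C)\subseteq L(\mathcal E)$ is decidable in time*
$$\bigl(z\cdot2^{(r+1)(R+1)+N'}\bigr)^{O(\log^2N')}.$$

**Alternating machines.** Our alternating Turing machines have one tape. Each state is existential, universal, accepting or rejecting, and states of the first two kinds have exactly two moves, numbered $0$ and $1$. A word is accepted if it has a finite accepting computation tree. For $S(t)\ge t+1$, every language in $\mathrm{DTime}(2^{S})$ is accepted by such a machine within $S(t)$ cells on inputs of length $t$ (by [5] and tape compression).

## 3 A Nameless View on Data Tree Languages

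We recall the tree languages of [19] in a form that also makes sense for infinite trees.

**Definition 3.1.** A *term* is a $\Sigma$-tree, called its *skeleton*, in which every node also carries a label $a$ or $\nu a$ with $a\in\mathbb A$. Nodes labelled $\nu a$ are *binders*. A *data tree* is a term $s$ without binders, and $s(u)$ denotes its name at $u$. Erasing all $\nu$ from a term $t$ gives the data tree $d\nu(t)$.

A term $t$ is *closed* if every node $u$ labelled $a$ or $\nu a$ has some $v\le u$ labelled $\nu a$. The *binder map* $\beta_t$ sends $u$ to the nearest such $v$. Closed terms are *$\alpha$-equivalent* if they have the same skeleton and the same binder map.

On finite terms, this is the usual nameless description of $\alpha$-equivalence [3]. We identify an equivalence class $[t]_\alpha$ with its binder map, including the skeleton. The binders are the fixed points of this map.

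An *alphatic language* $L$ is a set of classes of closed terms. A closed term is *clean* if its binders carry distinct names, and *non-shadowing* if this holds on each branch. Every class has a clean member. The *global*, *branchwise* and *local freshness semantics* of $L$ are

$$\begin{aligned}\mathsf N(L)&=\{d\nu(t)\mid [t]_\alpha\in L,\ t\text{ clean}\},\\ \mathsf B(L)&=\{d\nu(t)\mid [t]_\alpha\in L,\ t\text{ non-shadowing}\},\\ \mathsf D(L)&=\{d\nu(t)\mid [t]_\alpha\in L\}.\end{aligned}$$

If $t$ is non-shadowing, then $\beta_t(u)$ is the topmost $v\le u$ with the same name as $u$, so $d\nu(t)$ determines $[t]_\alpha$. As in [19], it follows that $L\subseteq L'$, $\mathsf N(L)\subseteq\mathsf N(L')$ and $\mathsf B(L)\subseteq\mathsf B(L')$ are equivalent. We refer to all three as *global inclusion*, and to $\mathsf D(L)\subseteq\mathsf D(L')$ as *local inclusion*.

**Definition 3.2.** A data tree $s$ *fits* a binder map $\beta$ with the same skeleton if, for all nodes $u$,

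- $s(\beta(u))=s(u)$, and
- $s(v)\ne s(u)$ for every binder $v$ with $\beta(u)<v<u$.

This says precisely that inserting $\nu$ into $s$ at the binders of $\beta$ yields a term with binder map $\beta$. Hence $s\in\mathsf D(L)$ iff $s$ fits some $\beta\in L$.

**Definition 3.3.** A map $h\colon\mathbb A\to\mathbb A$ is *safe* for a data tree $s$ if $h(s(u))\ne h(s(v))$ whenever $u<v<w$ and $s(u)=s(w)\ne s(v)$.

**Lemma 3.4.** *If $s\in\mathsf D(L)$ and $h$ is safe for $s$, then $h\circ s\in\mathsf D(L)$.*

*Proof.* Let $s$ fit $\beta\in L$. The first condition of Definition 3.2 is preserved by every $h$. In the second, we have $\beta(u)<v<u$ and $s(\beta(u))=s(u)\neq s(v)$, so safety preserves the inequality. ∎

## 4 Automata and Rule Trees

We use one finite syntax for both register tree automata and RNTAs.

**Definition 4.1.** A *register tree automaton* $A$ has finitely many *control states* $p$, each with a priority and a number $|p|$ of registers. It has an initial control state without registers, and finitely many *rules*
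$$p(\bar x)\xrightarrow{\;x.f\;}\bigl(p_1(\bar x_1),\dots,p_m(\bar x_m)\bigr)\qquad(f/m\in\Sigma).$$
Here $x$ is a variable, called the *label variable*, and $\bar x,\bar x_1,\dots,\bar x_m$ are repetition-free tuples of variables of lengths $|p|,|p_1|,\dots,|p_m|$. The rule is *free* if $x$ occurs in $\bar x$, and *bound* otherwise. A variable is *guessed* if it differs from $x$ and does not occur in $\bar x$. The *degree* of $A$ is $\max_p|p|$.

A *state* has the form $p(\bar a)$ with $\bar a\in\mathbb A^{\#|p|}$. An *instance* of a rule replaces its variables injectively by names. A *run* on a data tree assigns states to nodes, with the initial state at the root, so that every node with its children forms an instance of a rule. We write $\mathsf R(A)$ for the set of data trees with a run satisfying the parity condition.

**Definition 4.2.** A *parity RNTA* is a register tree automaton without guessed variables, read as an automaton on terms. Its transitions are

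- the instances of free rules, with label $a$;
- the instances of bound rules, with label $\nu a$;
- the *$\alpha$-variants* of the latter, which replace $a$, in the label and the successor states, by a name not occurring in the successor states.

We write $L_\alpha(A)$ for the set of classes of accepted terms, and abbreviate $\mathsf D(L_\alpha(A))$ to $\mathsf D(A)$.

**Remark 4.3.** With all priorities equal to $1$, these are the RNTAs of [19] with state set $\sum_p\mathbb A^{\#|p|}$ and an initial state of empty support. Both assumptions are also made in the complexity analysis there. To obtain the rules, pick one representative of each orbit of free transitions, and one of each orbit of bound transitions whose bound name is fresh for the source. By [19, Lemma 4.2], these give free and bound rules, respectively, without guessing. Remark 6.2 covers arbitrary orbit-finite state sets.

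**Example 4.4.** Let $\Sigma=\{f/2\}$, let $p_i$ have priority $i$, and take the rules
$$p_0\xrightarrow{x.f}(p_1(x),p_1(x)),\qquad p_i(x)\xrightarrow{y.f}(p_1(x),p_1(x)),\qquad p_i(x)\xrightarrow{x.f}(p_2(x),p_2(x))$$
for $i=1,2$. Under local freshness, this parity RNTA says that the name at the root recurs infinitely often on every branch.

The property "no node has the same name as its parent" is accepted by a register tree automaton of degree $1$. By Lemma 3.4, it is not the local freshness semantics of any parity RNTA, since a constant map is safe for a tree whose names are all distinct.

A *rule tree* $\sigma$ of $A$ labels the nodes of a skeleton with rules so that symbols and control states match, starting in the initial control state. It is *accepting* if it satisfies the parity condition. *Register $j$ at $u$* is the $j$-th source variable of $\sigma(u)$.

Link the variable $\bar x_i[j]$ of $\sigma(u)$ to register $j$ at $ui$, and call the resulting components of variable occurrences *threads*. An occurrence has at most one link to each adjacent node. A thread therefore has at most one occurrence per node, and its nodes form a connected subtree. The top node of this subtree is the *origin* of the thread. At all its other nodes, the thread is in a register. It is *read* at $u$ if it contains the label variable of $\sigma(u)$.

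A *generic instance* of $\sigma$ gives distinct names to all threads, and labels each node with the name of the thread read there. Let $\mathsf G(A)$ be the set of generic instances of accepting rule trees. If $A$ does not guess, then every thread originates as the label variable of a bound rule. In that case, we let $\beta_\sigma(u)$ be the origin of the thread read at $u$.

**Lemma 4.5.** *For a parity RNTA $A$, we have $L_\alpha(A)=\{\beta_\sigma\mid\sigma\text{ is an accepting rule tree of }A\}$.*

*Proof.* Let $\sigma$ be accepting. Inserting $\nu$ into a generic instance at the nodes with bound rules gives an accepted clean term with binder map $\beta_\sigma$.

Conversely, take an accepting run on a term $t$, and choose at each node a rule from which the transition arises. This gives an accepting rule tree $\sigma$. Each thread carries one name throughout, namely the name bound at its origin. A transition labelled $\nu a$, even an $\alpha$-variant, passes on only names different from $a$ from its source state. So the name of a thread is not bound again between its origin and a node where it is read. Thus $t$ is closed and $\beta_t=\beta_\sigma$. ∎

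The next lemma is the reason why the left automaton need not be an RNTA.

**Lemma 4.6.** *Let $X=\mathsf R(A)$ for a register tree automaton $A$, or $X=\mathsf D(A)$ for a parity RNTA $A$. Then $\mathsf G(A)\subseteq X$, and every tree in $X$ has the form $h\circ s$ with $s\in\mathsf G(A)$ and $h$ safe for $s$. Consequently, for every alphatic language $L$,*
$$X\subseteq\mathsf D(L)\iff\mathsf G(A)\subseteq\mathsf D(L).$$

*Proof.* The inclusion $\mathsf G(A)\subseteq X$ follows from the definitions and Lemma 4.5.

Let $s'\in\mathsf R(A)$. Let $\sigma$ be the rule tree of an accepting run, and $s$ a generic instance of $\sigma$. The run assigns a name to each thread, so $s'=h\circ s$ for some $h$. If $u<v<w$ and $s(u)=s(w)\ne s(v)$, then the thread read at $u$ and $w$ passes through $v$. There it is a variable other than the label variable. Since instances are injective, $s'(u)\ne s'(v)$.

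Now let $s'\in\mathsf D(A)$ fit $\beta=\beta_\sigma$, with $\sigma$ accepting, and let $s$ be a generic instance of $\sigma$. Again $s'=h\circ s$ for some $h$. Let $u<v<w$ and $s(u)=s(w)\ne s(v)$. The binders $\beta(u)=\beta(w)$ and $\beta(v)$ are distinct, and comparable because both are $\le v$. So either $\beta(w)<\beta(v)<w$ or $\beta(v)<\beta(u)<v$. In both cases, Definition 3.2 gives $s'(u)\ne s'(v)$.

The last claim now follows from Lemma 3.4. ∎

## 5 Register Matching

We let the right automaton run on rule trees of the left one, recording only which registers of the two hold the same name. In this section, $A$ is a register tree automaton and $B$ is a parity RNTA.

**Definition 5.1.** Take a rule of $A$ and a rule of $B$ for the same symbol,
$$p(\bar x)\xrightarrow{x.f}(p_i(\bar x_i))_i\qquad\text{and}\qquad q(\bar y)\xrightarrow{y.f}(q_i(\bar y_i))_i.$$
A *matching* is a partial injection $g\colon[|q|]\rightharpoonup[|p|]$. The *step* from $g$ starts with the relation $\theta=\{(\bar y[j],\bar x[l])\mid g(j)=l\}$.

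- If the rule of $B$ is free, the step *passes* iff $(y,x)\in\theta$.
- If the rule of $B$ is bound, the step always passes. We then delete from $\theta$ any pair with second component $x$, and add $(y,x)$.

The *successor matchings* $g_i$ are given by $g_i(j)=l$ iff $(\bar y_i[j],\bar x_i[l])\in\theta$.

Fix rule trees $\sigma$ of $A$ and $\rho$ of $B$ with the same skeleton, and a generic instance $s$ of $\sigma$. Starting from the empty matching at the root, the steps define a matching $g_u$ at every node $u$.

**Lemma 5.2.** *The tree $s$ fits $\beta_\rho$ iff all steps pass.*

*Proof.* We prove the following invariant by induction on the depth of $u$.

> $(*)$ Let $v$ be the origin of the thread in register $j$ of $\rho$ at $u$. Then $g_u(j)=l$ iff register $l$ of $\sigma$ at $u$ has the name $s(v)$, and no binder $w$ of $\beta_\rho$ with $v<w<u$ has $s(w)=s(v)$.

There are no registers at the root. Consider register $j$ of $\rho$ at a child $ui$, and let $v$ be its origin.

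If $v=u$, then the register comes from the label variable $y$ of a bound rule, which $\theta$ pairs with $x$. The variable $x$ is the only one in $\sigma(u)$ named $s(u)$. This gives $(*)$.

If $v<u$, then the register comes from some register $j'$ at $u$. Threads of $\sigma$ are connected, so a register of $\sigma$ at $ui$ named $s(v)$ must come from a register at $u$. Thus the right side of $(*)$ holds for $(j,l)$ at $ui$ iff there is $l'$ such that

- the right side of $(*)$ holds for $(j',l')$ at $u$;
- $\bar x[l']=\bar x_i[l]$; and
- if $\rho(u)$ is bound, then $\bar x[l']\ne x$.

By induction and Definition 5.1, this is equivalent to $g_{ui}(j)=l$.

At binders of $\beta_\rho$, the step passes and the conditions of Definition 3.2 hold trivially. Now let $\rho(u)$ be free and read register $j$, whose origin is $v=\beta_\rho(u)$. By connectedness, $s(u)=s(v)$ iff the label variable of $\sigma(u)$ is a register named $s(v)$. So by $(*)$, the step at $u$ passes iff both conditions of Definition 3.2 hold at $u$. ∎

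For global inclusion, fewer matchings suffice. Assume that $A$ is also a parity RNTA. A register of $\sigma$ at $u$ is *live* if its thread is read at some node $w\ge u$. Let $\Lambda_u$ be the set of live registers at $u$. Define *restricted* matchings $g_u^\circ$ by the same recursion as before, except that each successor matching at a node $u$ is cut down to the pairs with value in $\Lambda_u$.

**Lemma 5.3.** *We have $\beta_\rho=\beta_\sigma$ iff the following all hold: $\rho$ and $\sigma$ have bound rules at the same nodes, all restricted steps pass, and every $g^\circ_u$ has image $\Lambda_u$.*

*Proof.* Both sides imply that the bound rules are at the same nodes, so assume this. Then $\beta_\rho=\beta_\sigma$ iff $s$ fits $\beta_\rho$, by the observation after Definition 3.2.

A live register at $ui$ comes either from a live register at $u$ or from the label variable of a bound rule. By induction, $g^\circ_u$ is therefore the restriction of $g_u$ to values in $\Lambda_u$. The register read by a free rule of $\sigma$ is live, so a restricted step passes iff the original step does.

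By Lemma 5.2, it remains to show that $\beta_\rho=\beta_\sigma$ implies that $g_u^\circ$ is onto $\Lambda_u$. Let the thread in register $l\in\Lambda_u$ have origin $v$ and be read at $w\ge u$. Then $\beta_\rho(w)=v$, so the thread of $\rho$ with origin $v$ is in some register $j$ at $u$. No binder other than $v$ has the name $s(v)$. Hence $g_u(j)=l$ by $(*)$. ∎

## 6 Inclusion Checking

The size of an instance is the length of the lists of symbols, control states and rules, with arities and numbers of registers written in unary.

**Theorem 6.1.** *Let $A,B$ be parity RNTAs of degrees $d,e$ and total size $n$.*

1. *Global inclusion of $A$ in $B$ is decidable in time $2^{K_{\mathrm{glob}}(d,e)\cdot n^{O(1)}}$.*
2. *Local inclusion of $A$ in $B$ is decidable in time $2^{K_{\mathrm{loc}}(d,e)\cdot n^{O(1)}}$. The same bound holds for deciding $\mathsf R(A)\subseteq\mathsf D(B)$ when $A$ is any register tree automaton of degree $d$.*

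*Proof.* We construct parity tree automata $\mathcal C,\mathcal E$ such that the inclusion in question is equivalent to $L(\mathcal C)\subseteq L(\mathcal E)$.

**1. Local inclusion.** The letters are the rules of $A$, and $\mathcal C$ accepts the accepting rule trees of $A$. The states of $\mathcal E$ are pairs $(q,g)$ of a control state of $B$ and a partial injection $g\colon[e]\rightharpoonup[d]$, with the priority of $q$. There are $K_{\mathrm{loc}}(d,e)$ choices of $g$.

On reading a rule of $A$, the automaton $\mathcal E$ chooses a rule of $B$ from $q$ for which the step from $g$ is defined and passes. It sends the successor control states and matchings to the children. By Lemmas 4.5 and 5.2, $\mathcal E$ accepts $\sigma$ iff the generic instances of $\sigma$ lie in $\mathsf D(B)$. By Lemma 4.6, this settles both versions of the problem.

**2. Global inclusion.** A letter now consists of a rule of $A$, as in Definition 4.1, and sets $\Lambda\subseteq[|p|]$ and $\Lambda_i\subseteq[|p_i|]$ of *marked* registers. We require that
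$$l\in\Lambda\iff\bar x[l]=x\ \text{ or }\ \bar x[l]=\bar x_i[l']\text{ for some }i\text{ and }l'\in\Lambda_i.$$
The automaton $\mathcal C$ has states $(p,\Lambda)$. It checks that the rules form an accepting rule tree, and that the marks agree between parents and children.

Call a tree in $L(\mathcal C)$ *exact* if precisely the live registers are marked. Every accepting rule tree has an exact marking. In every tree in $L(\mathcal C)$, all live registers are marked, by induction on the distance to a node that reads them. So a tree in $L(\mathcal C)$ is inexact iff some marked register is not live.

An automaton $\mathcal W$ with $O(d+1)$ states detects inexact trees. It searches for a node in a state of odd priority, accepting all subtrees off the search path, and picks a marked register there. It then follows the thread of this register into all children, in states of even priority, and checks that it is never read.

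A second automaton $\mathcal S$ guesses a rule tree of $B$ and checks the conditions of Lemma 5.3, treating marked registers as live. It stores a matching onto $\Lambda$ as the list of preimages of the elements of $\Lambda$, in increasing order of those elements. The set $\Lambda$ itself need not be stored, since it is part of the next letter. The list is a repetition-free tuple over $[e]$ of length at most $\min(d,e)$. There are at most $(n+1)K_{\mathrm{glob}}(d,e)$ such tuples.

Let $\mathcal E$ accept $L(\mathcal S)\cup L(\mathcal W)$. Then $L(\mathcal C)\subseteq L(\mathcal E)$ iff $\mathcal S$ accepts all exact trees. By Lemmas 4.5 and 5.3, this is equivalent to $L_\alpha(A)\subseteq L_\alpha(B)$.

**3. Size.** Let $K$ be the relevant one of the two numbers, and note that $K\le(n+1)^n$. The automata have size $2^{n^{O(1)}}$ and can be computed within that time. Their arities and, after renumbering, their priorities are $O(n)$.

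Apart from the transitions of $\mathcal W$, a transition of $\mathcal E$ on a given letter is determined by a rule of $B$ and a stored matching. So in Lemma 2.1 we have $N,R\le K\cdot n^{O(1)}$ and $\log N'\le n^{O(1)}$. The resulting time bound is $2^{K\cdot n^{O(1)}}$. ∎

**Remark 6.2 (Symmetries).** In a general orbit-finite state set, each orbit has the form $\mathbb A^{\#m}/H$ for a permutation group $H$ on $[m]$. Suppose that the groups are given by generators, and the transitions by orbit representatives. For each representative, take all rules obtained by permuting its source registers by an element of $H$. Runs of the resulting automaton project to runs of the given one, and runs lift top-down in the other direction. So the language is unchanged.

There are now up to $n!$ times as many rules, but $z$ remains $2^{n^{O(1)}}$ and the bound on $N$ is unchanged. The bound on $R$ also persists, since permuting the source registers of a rule of $B$ has the same effect on the successor tuple as permuting the matching. Thus Theorem 6.1 holds for this representation too.

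**Remark 6.3.** Let $B$ be a register tree automaton without guessing. By Lemmas 3.4 and 4.6, $\mathsf R(B)=\mathsf D(B)$ iff $\mathsf R(B)$ is closed under safe maps. Theorem 6.1 thus decides $\mathsf R(A)\subseteq\mathsf R(B)$ for every such $B$ with this closure property, whatever its syntactic form.

## 7 Lower Bounds

All automata in this section run on finite trees, so they are RNTAs in the sense of [19]. We fix one of the two inclusion problems, and write $K$ for the corresponding function.

**Lemma 7.1.** *There is a constant $\kappa$ such that the following holds for every alternating machine $M$. Given a nonempty word $w$ and numbers $d,e\ge0$, one can compute in time $O((|w|+d+e)^\kappa)$ RNTAs $A,B$ over $\{f/2,c/0\}$, of degrees $d,e$, such that:*

- *if $M$ accepts $w$ within $(|w|+1)K(d,e)$ cells, then $A$ is not included in $B$;*
- *if $M$ does not accept $w$, then $A$ is included in $B$.*

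*Proof.* We use a larger signature until the last step.

**1. Addresses.** Put $m=\min(d,e)$. For global inclusion, put $d'=k=m$. For local inclusion, put $d'=d$, and choose $k\le m$ to maximize $\binom dk\binom ek k!$.

A *digit* is a pair $(i,j)\in[d']\times[e]$, and an *address* is a word of $k$ digits. An address is *valid* if its first components increase strictly and its second components are distinct. We identify valid addresses with partial bijections of size $k$ between $[d']$ and $[e]$. Their set $X$ satisfies
$$|X|=\binom{d'}k\binom ek k!\ \ge\ \frac{K(d,e)}{m+1}.$$
Put $\ell=(|w|+1)(m+1)$. Then $\ell>k$, $\ell>|w|$ and $\ell|X|\ge(|w|+1)K(d,e)$.

**2. Row trees.** Let $\Gamma$ consist of the tape symbols of $M$ and the *head symbols*, which pair a state with a tape symbol. A *cell* is an element of $\Gamma$, possibly together with a digit. A *block* is a word of $\ell$ cells of which exactly the last $k$ have digits. These digits form the address of the block. A *row* is a nonempty sequence of blocks containing exactly one head symbol.

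A *row tree* is a finite tree in which rows are written as chains of unary nodes. The first row contains the initial configuration on $w$, padded with blanks. What follows a row depends on its state:

- after an accepting row comes a leaf;
- after an existential row come a unary node $\#_0$ or $\#_1$ and another row;
- after a universal row comes a binary node with children $\#_0$ and $\#_1$, each followed by a row.

Rejecting rows do not occur. A deterministic top-down automaton of polynomial size recognizes the row trees.

For a row $Y$, let $Y[p]$ be its $p$-th cell, and put $Y[p]=\bot$ for positions outside the row. For $b\in\{0,1\}$, define a function $F_b$ on triples as follows. If the middle entry is $\bot$, the value is $\bot$. Otherwise, the value is the middle cell with its $\Gamma$-component updated by move $b$ of $M$, and its digit unchanged. The update depends only on the three entries. If the head moves out of the row, it disappears.

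**3. Defects.** Let the row $Y'$ follow the row $Y$ via $\#_b$. An *anchor* for these rows is either the pair $(0,0)$, or a pair $(p,p')$ of end positions of blocks in $Y$ and $Y'$ that have the same valid address. A row tree is *defective* if one of the following holds.

- **(D1)** Some block has an invalid address.
- **(D2)** For some such $Y,Y',b$, some anchor $(p,p')$ and some $o\in[\ell]$,
$$Y'[p'+o]\ne F_b\bigl(Y[p+o-1],\,Y[p+o],\,Y[p+o+1]\bigr).$$

Suppose that a row tree is not defective, and consider $Y,Y',b$ as above. If $(t\ell,t\ell)$ is an anchor, then the next $\ell$ positions of $Y'$ are obtained from $Y$ by $F_b$. So either both rows end at $t\ell$, or both have a further block with the same address. That address is valid, so in the second case $((t+1)\ell,(t+1)\ell)$ is an anchor. By induction, all of $Y'$ is obtained from $Y$ by $F_b$. Since $Y'$ contains a head symbol, it is the $b$-successor of $Y$. Hence $M$ accepts $w$.

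Conversely, suppose that $M$ accepts $w$ within $\ell|X|$ cells. Write each configuration of an accepting computation as a row of $|X|$ blocks, whose addresses enumerate $X$ in a fixed order. All anchors then have $p=p'$, so the tree is not defective.

It therefore suffices to construct $A,B$ such that inclusion holds iff every row tree is defective.

**4. The automaton $A$.** It first reads $e+d'$ unary nodes with bound rules. It discards the first $e$ names and stores the remaining names $a_1,\dots,a_{d'}$. It then reads a row tree, passing its registers unchanged to all children. At a cell with digit $(i,j)$, it reads $a_i$ with a free rule. At every other node, it uses a bound rule and discards the name.

**5. The automaton $B$.** It fills its $e$ registers at the first $e$ nodes. It reads the next $d'$ nodes with bound rules, each time either discarding the name or overwriting a register of its choice. It overwrites *at most $k$ times* in total. Afterwards, the relation
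$$\mu=\{(i,j)\mid\text{register }j\text{ holds }a_i\}$$
is a partial bijection with $|\mu|\le k$, and every element of $X$ can arise in this way. From here on, the registers do not change.

At each node of the row tree, $B$ performs one of two actions:

- it *skips*, using either a bound rule that discards the name or a free rule for any register;
- at a cell with digit $(i,j)$, it may instead *test*, using a free rule for register $j$.

Its control guesses a defect along one branch, and sends a state that always skips into all other subtrees. For (D1), it finds two digits in one address that violate validity. For (D2), it chooses two consecutive rows, and either both row beginnings or one block in each row. In the latter case, it tests all $k$ digits of both addresses. It then verifies the inequality in (D2). This requires only counters up to $O(\ell)$ and memory for a constant number of cells.

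Both automata therefore have polynomial size, with an exponent independent of $M$.

**6. Correctness.** Let $\sigma$ be an accepting rule tree of $A$, with generic instance $s$.

Suppose that $s$ fits $\beta_\rho$ for an accepting rule tree $\rho$ of $B$. A test at a digit $(i,j)$ reads register $j$ at a node named $a_i$. The origin of this register is one of the initial nodes, which have distinct names, so $(i,j)\in\mu$. Hence any tested address that is valid is a $k$-element subset of $\mu$, and thus equals $\mu$. So two tested addresses are either valid and equal, or one of them is invalid. All other checks depend only on the skeleton. It follows that the row tree is defective.

Conversely, let the row tree be defective. Let $B$ choose for $\mu$ the address of the anchor involved, or any element of $X$ if no address is needed. When skipping, let it use the free rule for register $j$ at a node named $a_i$ with $(i,j)\in\mu$, and the bound rule otherwise. This gives an accepting rule tree $\rho$. If $\rho$ stores $a_i$, then it binds $a_i$ nowhere else, so $s$ fits $\beta_\rho$. In the global case, $d'=k$ means that all $a_i$ are stored, so even $\beta_\rho=\beta_\sigma$.

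Since $\beta_\rho=\beta_\sigma$ implies that $s$ fits $\beta_\rho$, Lemmas 4.5 and 4.6 give the claim for both inclusion problems.

**7. The signature.** Number the polynomially many symbols used so far as $h_1,h_2,\dots$. Define skeletons by $c_0=c$ and $c_{i+1}=f(c,c_i)$. Recursively encode a subterm $\gamma.h_i(t_1,\dots,t_r)$, where $\gamma$ is its name label, as $\gamma.f(c_i,t')$. Here $t'$ is $c$, the code of $t_1$, or $f$ applied to the codes of $t_1,t_2$, according as $r=0,1,2$.

Both automata read the new nodes with bound rules that discard the name. Their binary rules only copy registers, so the intermediate states need no additional registers. The encoding is injective on skeletons. The new nodes are unused binders and have unique names in generic instances. Thus neither fitting nor equality of binder maps is affected. Finally, unreachable control states raise the degrees to exactly $d$ and $e$. ∎

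**Theorem 7.2.** *There is $\varepsilon>0$ with the following property. Let $d(t),e(t)=O(t)$ be functions computable in time polynomial in $t$. Consider pairs of RNTAs over $\{f/2,c/0\}$ whose degrees $(d,e)$ are among the pairs $(d(t),e(t))$. No algorithm decides inclusion on these instances in time $O(2^{K(d,e)\cdot n^\varepsilon})$.*

*Proof.* Put $\varepsilon=1/(2\kappa)$ and $S(t)=(t+1)K(d(t),e(t))$. The function $2^S$ is time-constructible. By the time hierarchy theorem [10], there is a language $Z$ in $\mathrm{DTime}(2^S)$ but not in $\mathrm{DTime}(2^{S/2})$. Let $M$ be an alternating machine accepting $Z$ within $S(t)$ cells.

Lemma 7.1 reduces membership of a word of length $t$ in $Z$ to non-inclusion for an instance of size $O(t^\kappa)$ and degrees $d(t),e(t)$. An algorithm as in the statement would therefore decide $Z$ in time
$$t^{O(1)}+2^{K(d(t),e(t))\cdot O(\sqrt t)}=O(2^{S(t)/2}),$$
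which is a contradiction. ∎

**Corollary 7.3.** *Under global, branchwise and local freshness, inclusion is 2-ExpTime-complete both for RNTAs and for parity RNTAs. It is ExpTime-complete if either degree is bounded by a constant.*

*Proof.* The upper bounds follow from Theorem 6.1, since
$$K_{\mathrm{glob}}(d,e)\le K_{\mathrm{loc}}(d,e)\le(\max(d,e)+1)^{\min(d,e)}.$$
For hardness, apply Lemma 7.1 to alternating machines using exponential space, with $d=e$ polynomial in $|w|$, and note that $K(d,d)\ge d!\ge2^{d-1}$. For bounded degree, take $d=e=0$, alternating machines using polynomial space, and inputs padded to that length. ∎

For finite trees over a fixed signature, the ExpTime upper bound at bounded degree can also be extracted from the construction in [19].

**Remark 7.4.** The two inclusion problems provably differ in complexity. On instances with $e\le\log n/\log\log n$, global inclusion is in ExpTime, because $K_{\mathrm{glob}}\le e!\le n$. Local inclusion on these instances is not in ExpTime. To see this, run the proof of Theorem 7.2 with $d(t)=t$ and $e(t)=\lfloor\log t/\log\log t\rfloor$ for large $t$. The instances then have size between $t$ and $t^{O(1)}$, while $S(t)$ is superpolynomial.

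The reduction also matches the ExpSpace upper bounds of [20] for words. That work treats both RNNAs and *bar NFAs*, which are finite automata over the letters $a$ and $\nu a$.

**Corollary 7.5.** *Inclusion of RNNAs, and of bar NFAs, is ExpSpace-hard under both global and local freshness.*

*Proof.* Apply Lemma 7.1 to machines without universal states that use exponential space. Row trees are then words. In place of Step 7, let both automata begin by binding two names $b_0,b_1$, which they keep in two extra registers. Encode a node $\gamma.h_i$ as $b_0^i\,b_1\,\gamma$, with $b_0,b_1$ read only by free rules. Step 6 is unaffected.

No rule moves a name between registers. So we obtain bar NFAs of polynomial size by using one fixed name per register, and one further name for discarded binders. ∎

## 8 Adding a Universal State

Following [9], we call an RNTA *extended* if it has a state $\top$, without registers, that accepts every term. Its alphatic language consists of the classes of the closed terms it accepts. On words, this extension and even full alternation preserve decidability [7]. On trees, an automaton can use $\top$ to ignore a name in a side branch and still continue on the main branch.

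**Theorem 8.1.** *Global inclusion of extended RNTAs on finite trees is undecidable, already over a fixed signature and for degrees $d=0$ and $e=3$.*

*Proof.* Fix a machine $M$ without universal states whose acceptance problem is undecidable. We adapt Steps 2 and 3 of Lemma 7.1, with $\ell=1$. A cell is now a binary node labelled in $\Gamma$. Its right child continues the row tree, and its left subtree is an arbitrary term, called its *tag*. The automaton $A$ has no registers. It checks the format, reads all nodes outside tags with bound rules, and sends $\top$ into the tags.

In a closed term $t$ accepted by $A$, define the *address* of a cell to be $\beta_t(u)$, where $u$ is the root of its tag. The address is *valid* if it differs from $u$. In that case, it is a node on the main branch. We regard a cell as a pair of a $\Gamma$-symbol and an address, let $F_b$ copy addresses, and define defects as before.

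The induction in Step 3 shows that a term without defects yields an accepting computation. Conversely, an accepting computation yields such a term. Pad all rows to equal length, let the $p$-th cell of the first row bind a name $a_p$, with all these names distinct, and give the $p$-th cell of every row a leaf labelled $a_p$ as its tag.

The automaton $B$ reads the main branch with bound rules. It may load each of three registers once, at binders of its choice. It *tests* a tag by reading its root with a free rule and sending $\top$ to the children of that root. As in Lemma 4.5, the test succeeds only if the address is the binder at which the register was loaded. On a clean term, it succeeds in exactly this case. Two tests of one register thus certify equal addresses, and tests of different registers certify different addresses.

To detect (D1), $B$ reads the root of a tag with a bound rule and sends $\top$ to its children. If (D1) does not occur, then witnessing (D2) requires at most one equality of addresses, for the anchor, and one inequality of addresses. These involve at most three binders, so $B$ can load and test them, checking the $\Gamma$-components and row ends in its control. It sends $\top$ into all other tags.

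Thus, among the classes in $L_\alpha(A)$, those in $L_\alpha(B)$ are exactly the defective ones. Hence $L_\alpha(A)\subseteq L_\alpha(B)$ iff $M$ does not accept $w$. ∎

## 9 Conclusions

Inclusion of regular nominal tree automata is 2-ExpTime-complete. Its cost is governed by the number of ways in which the registers of the two automata can be matched. The algorithm keeps track of sets of such matchings, and the lower bound uses each matching as the address of a block of tape. Infinite trees and, under local freshness, arbitrary register automata on the left leave the bound unchanged.

We have not determined the degree of the polynomial in $n$ in the exponent. A second open question is which fragments of a branching-time fixpoint logic with name allocation remain decidable. Theorem 8.1 shows that under global freshness, such a fragment cannot express all extended RNTAs and also be effectively closed under Boolean operations.

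## A Appendix: Proof of Lemma 2.1

We use three published facts.

- Parity games with finitely many priorities are positionally determined, also on infinite graphs [6].
- A nondeterministic Büchi word automaton with $m$ states can be converted into a deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities [16].
- A parity game with $V$ positions and $m$ priorities can be solved in time $O(V^{\log m+6})$ [4].

First extend every leaf by an infinite chain of a new unary letter, which both automata accept from a new state of priority $0$. We may then assume that there are no constants.

In the acceptance game of $\mathcal E$ on a tree $t$, one player picks a transition. The other player, at a position consisting of the node and the tuple of successor states, picks a direction. By positional determinacy, $t\notin L(\mathcal E)$ iff there are maps $\chi_u$, from the successor tuples for the letter at $u$ to directions, such that no infinite sequence of transitions from the initial state follows these maps and satisfies the parity condition.

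Now consider the following game, played from the initial state of $\mathcal C$. In each round, Builder chooses a transition of $\mathcal C$ from the current state, losing if there is none, and a map $\chi$ for its letter. Spoiler then chooses a direction. Builder loses an infinite play if either of the following holds:

- the sequence of states of $\mathcal C$ violates the parity condition;
- some sequence of transitions of $\mathcal E$ from its initial state runs along the play, follows the chosen maps, and satisfies the parity condition.

A winning strategy for Builder amounts to a tree, an accepting run of $\mathcal C$ on it, and maps $\chi_u$ as above. So Builder wins iff $L(\mathcal C)\not\subseteq L(\mathcal E)$.

A nondeterministic Büchi automaton with $O(N')$ states recognizes the losing plays. It guesses which of the two cases applies, the sequence of transitions of $\mathcal E$ if needed, the dominant priority, and a point after which no larger priority occurs. Determinize this automaton and take the product with the game. The result is a parity game with $O(N')$ priorities and at most
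$$z^{O(1)}\cdot2^{O((r+1)(R+1))}\cdot2^{O(N'\log N')}$$
positions. Solving it by [4] gives the stated bound. ∎
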